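# A short proof that compatible fields generate a nonlocal vertex algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Li proved that every compatible set of fields on a vector space generates a weak axiomatic $G_1$-vertex algebra, now called a nonlocal vertex algebra, with that space as a module. We give a short self-contained proof. The algebra is written down directly, as the span of the Taylor coefficients along the diagonal of the products of generators with their poles cleared. Its multiplication is concatenation of words divided by an explicit scalar polynomial. Closure, associativity and Li's spanning set all follow from this one formula.

## 1. The theorem

We work over $\mathbb C$. A power $(x+y+\cdots)^n$ is always expanded in nonnegative powers of all summands but the first. Bold letters denote finite, possibly empty, tuples, and $x+\mathbf s=(x+s_1,\dots,x+s_r)$. For a vector space $M$, put $M((\mathbf x))=M[[x_1,\dots,x_r]][x_1^{-1},\dots,x_r^{-1}]$.

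Fix a vector space $W$. A series with coefficients in $\operatorname{End}W$ is *regular* if it lies in $\operatorname{Hom}(W,W((\mathbf x)))$. The regular series in one variable are the *fields*; they form the space $\mathcal E=\operatorname{Hom}(W,W((x)))$.

A finite sequence, or *word*, $\mathbf a=(a^1,\dots,a^r)$ of fields is *compatible* if
$$
[\mathbf a]_k=\prod_{i<j}(x_i-x_j)^k\;a^1(x_1)\cdots a^r(x_r)
$$
is regular for some $k\ge0$, and hence for all larger $k$. For the empty word this series is $1_W$. A set $S\subset\mathcal E$ is *compatible* if every word in $S$ is compatible.

If $F(x,y)=(x-y)^ka(x)b(y)$ is regular, the products of $a$ and $b$ are defined by
$$
Y(a,z)b=\sum_{n\in\mathbb Z}a_nb\;z^{-n-1}=z^{-k}F(x+z,x)\in\mathcal E((z)).\tag{1}
$$
This does not depend on $k$, so it is bilinear. It is the form of the definition used in [Li05]. The Appendix checks that it agrees with the residue form in [Li03].

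A *weak axiomatic $G_1$-vertex algebra* is a vector space $V$ with a vector $\mathbf 1$ and a bilinear map $(u,v)\mapsto Y(u,z)v\in V((z))$ satisfying two conditions. First, $Y(\mathbf 1,z)v=v$ and $Y(v,z)\mathbf 1\in v+zV[[z]]$. Second, for all $u,v,w\in V$ there is $l\ge0$ with
$$
(z_0+z_2)^l\,Y(u,z_0+z_2)Y(v,z_2)w=(z_0+z_2)^l\,Y(Y(u,z_0)v,z_2)w.\tag{2}
$$
A *$V$-module* structure on $W$ is a linear map $Y_W(\cdot,z):V\to\operatorname{Hom}(W,W((z)))$ with $Y_W(\mathbf 1,z)=1_W$ that satisfies the analogue of (2) for $u,v\in V$ and $w\in W$.

**Theorem** (Li [Li03, Theorem 5.25]). *Let $S\subset\mathcal E$ be compatible. For $a^1,\dots,a^r\in S$, the expression $Y(a^1,z_1)\cdots Y(a^r,z_r)1_W$ is recursively well defined. The space*
$$
U=\operatorname{span}\{a^1_{n_1}\cdots a^r_{n_r}1_W : r\ge0,\ a^i\in S,\ n_i\in\mathbb Z\},
$$
*with $Y$ and $1_W$, is a weak axiomatic $G_1$-vertex algebra, and $W$ is a $U$-module with $Y_W(u,z)=u(z)$.*

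## 2. Earlier proofs, and what is new

The theorem extends Li's theorem on mutually local fields [Li96]. It is modelled on a theorem of Borcherds [B98, Theorem 7.9] in the different framework of $G$-vertex algebras. Bakalov and Kac [BK] introduced the same algebras independently, as field algebras. Meddour's recent reconstruction theorem [M] for them has different hypotheses: a vacuum, a translation operator, and a second family of fields local with the first.

The simplest earlier proof I know is Li's streamlined one in [Li05, §2] and [Li11, §4], whose result is quoted in later work such as [JKLT]. Those papers also treat quasi-compatible sets and $\phi$-coordinated modules, which are not considered here. Even when specialised to the theorem above, that proof has the same four stages as the original.

1. A compatible space that is already closed under products satisfies (2). See [Li03, 5.21–5.22] or [Li05, 2.15–2.17].
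2. A Dong-type lemma shows that compatibility survives replacing two neighbours $a,b$ in a word by $a_nb$ [Li03, 5.23].
3. By induction, a maximal compatible space is closed [Li03, 5.24]. Zorn's lemma places $S$ inside one.
4. A stabiliser argument identifies the subalgebra generated by $S$ with $U$ [Li03, 2.9–2.10].

**What is new** is a proof that replaces these stages by one identity, Lemma 1, which says that definition (1) remains true for series in several variables. Stages 2 and 3 disappear, because the identity exhibits an explicit closed space. Stage 4 is a special case of the identity, and stage 1 consists of applying it twice to each side of (2).

The simplification comes from the choice of spanning set. We use Taylor coefficients of the series $[\mathbf a]_k$ in place of iterated $n$-th products. Their generating functions are ordinary power series, so all poles sit in explicit scalar denominators, and the exponent $l$ in (2) can be read off. The proof uses no result from the literature.

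Several ingredients have precedents. Treating operators in several variables as the basic objects is Borcherds' viewpoint [B98]. Shifted products of generating fields are used to define vertex operators by Etingof and Kazhdan [EK], Huang [H, §3] and Kožić [K]. The scalar denominators below behave like the bicharacters of [B01], and truncating in auxiliary variables is familiar from the $\hbar$-adic theory [EK]. The short check of the module axiom is the standard one; compare [JKLT, Lemma 2.10].

## 3. The proof

### Jets

A series in $M((\mathbf x))$ has finitely many terms of each total degree, and these degrees are bounded below. So the substitution $\mathbf x=x+\mathbf s$ defines a map $M((\mathbf x))\to M((x))[[\mathbf s]]$, which respects multiplication by polynomials. In particular, a regular series $A$ has a *Taylor series*
$$
\widehat A(\mathbf s)=A(x+\mathbf s)\in\mathcal E[[\mathbf s]].
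$$
We call the coefficient of a monomial of degree $n$ in $\mathbf s$ a *jet* of $A$ of order $n$. The operation $Y$ is applied to such series coefficientwise.

For disjoint tuples $\mathbf x,\mathbf y$, a *cross factor* is a product $q(\mathbf x,\mathbf y)$ of $d\ge0$ differences $x_i-y_j$, with repetitions allowed. Put
$$
Q(z)=q(z+\mathbf s,\mathbf t).
$$
This is a product of $d$ factors $z+s_i-t_j$. By the geometric series it has an inverse in $\mathbb C[z^{\pm1}][[\mathbf s,\mathbf t]]$, homogeneous of degree $-d$. Hence for each $N\ge0$ there is a *polynomial* $P(z)\in\mathbb C[z,\mathbf s,\mathbf t]$ with
$$
z^{d+N}Q(z)^{-1}\equiv P(z),\tag{3}
$$
where $\equiv$ means equality up to terms of degree greater than $N$ in $(\mathbf s,\mathbf t)$.

### The product formula

**Lemma 1.** *Let $q$ be a cross factor. Suppose that $A(\mathbf x)$, $B(\mathbf y)$ and $C=q\,A(\mathbf x)B(\mathbf y)$ are regular. Then $(u,v)$ is compatible for every jet $u$ of $A$ and every jet $v$ of $B$, and*
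$$
Y\big(\widehat A(\mathbf s),z\big)\widehat B(\mathbf t)=\frac{\widehat C(z+\mathbf s,\mathbf t)}{Q(z)}.\tag{4}
$$

*Proof.* Applied to a vector, both $AB$ and $C$ lie in $W((\mathbf x))((\mathbf y))$. We may therefore substitute $\mathbf y=y+\mathbf t$ and then $\mathbf x=x+\mathbf s$, which gives
$$
Q(x-y)\,A(x+\mathbf s)B(y+\mathbf t)=C(x+\mathbf s,y+\mathbf t).
$$
Fix $N$ and multiply by the polynomial $P(x-y)$ from (3):
$$
(x-y)^{d+N}A(x+\mathbf s)B(y+\mathbf t)\equiv P(x-y)\,C(x+\mathbf s,y+\mathbf t).
$$
Since $C$ is regular, the coefficient of each monomial in $(\mathbf s,\mathbf t)$ on the right is regular in $(x,y)$. So pairs of jets of total order at most $N$ are compatible with exponent $d+N$. Definition (1) now gives
$$
Y\big(\widehat A(\mathbf s),z\big)\widehat B(\mathbf t)\equiv z^{-d-N}P(z)\,C(x+z+\mathbf s,x+\mathbf t)\equiv Q(z)^{-1}\widehat C(z+\mathbf s,\mathbf t).
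$$
As $N$ is arbitrary, the lemma follows. ∎

### Associativity

Take three disjoint tuples $\mathbf x_1,\mathbf x_2,\mathbf x_3$ and cross factors $q_{ij}(\mathbf x_i,\mathbf x_j)$ for $i<j$. Write $Q_{ij}(z)=q_{ij}(z+\mathbf s_i,\mathbf s_j)$.

**Lemma 2.** *Suppose that $A_1(\mathbf x_1)$, $A_2(\mathbf x_2)$, $A_3(\mathbf x_3)$ and*
$$
A_{12}=q_{12}A_1A_2,\qquad A_{23}=q_{23}A_2A_3,\qquad A_{123}=q_{12}q_{13}q_{23}A_1A_2A_3
$$
*are regular. Let $u,v,w$ be jets of $A_1,A_2,A_3$ respectively, and let $N$ be the sum of the orders of $u$ and $w$. Then (2) holds with $l=\deg q_{13}+N$.*

*Proof.* Write $\widehat A_i=\widehat A_i(\mathbf s_i)$. Apply (4) to $(A_2,A_3)$. Then apply it to $(A_1,A_{23})$, with cross factor $q_{12}q_{13}$ and with $\mathbf s_2$ replaced by $z_2+\mathbf s_2$. This gives
$$
Y(\widehat A_1,z_1)\,Y(\widehat A_2,z_2)\widehat A_3
=\frac{\widehat A_{123}(z_1+\mathbf s_1,\ z_2+\mathbf s_2,\ \mathbf s_3)}{Q_{12}(z_1-z_2)\,Q_{13}(z_1)\,Q_{23}(z_2)}.\tag{5}
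$$
Next apply (4) to $(A_1,A_2)$. Then apply it to $(A_{12},A_3)$, with cross factor $q_{13}q_{23}$ and with $\mathbf s_1$ replaced by $z_0+\mathbf s_1$. This gives
$$
Y\big(Y(\widehat A_1,z_0)\widehat A_2,\,z_2\big)\widehat A_3
=\frac{\widehat A_{123}(z_2+z_0+\mathbf s_1,\ z_2+\mathbf s_2,\ \mathbf s_3)}{Q_{12}(z_0)\,Q_{13}(z_2+z_0)\,Q_{23}(z_2)}.\tag{6}
$$
The replacements are allowed because (4) is an identity of power series in $(\mathbf s,\mathbf t)$. The first denominator obtained in each computation can be moved outside the outer $Y$, because multiplication by it involves only finite sums in each coefficient. Negative powers of $z_1-z_2$ and $z_2+z_0$ are expanded by the convention of §1.

Put $z_1=z_0+z_2$ in (5). Then $Q_{12}(z_1-z_2)^{-1}$ becomes $Q_{12}(z_0)^{-1}$. The numerators of (5) and (6) become equal, since $\widehat A_{123}$ is a power series. The only remaining difference is that $Q_{13}(z)^{-1}$ is evaluated at $z=z_0+z_2$ in (5) and at $z=z_2+z_0$ in (6).

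By (3), $z^lQ_{13}(z)^{-1}$ is a polynomial, up to terms of degree greater than $N$ in $(\mathbf s_1,\mathbf s_3)$. On polynomials the two evaluations agree. So multiplying by $(z_0+z_2)^l$ and taking the coefficient corresponding to $u,v,w$ gives (2). ∎

### Proof of the theorem

**The space.** For a word $\mathbf a$ in $S$, let $V_{\mathbf a}$ be the span of the jets of $[\mathbf a]_k$, for any $k$ making this series regular.

This span does not depend on $k$. Indeed, raising $k$ by one multiplies the Taylor series by the nonzero polynomial $\prod_{i<j}(s_i-s_j)$. Since $\mathbb C[[\mathbf s]]$ is a domain, the same linear forms on $\mathcal E$ annihilate the two Taylor series, so their coefficients have the same span.

Put $V=\sum_{\mathbf a}V_{\mathbf a}$. The words of length $0$ and $1$ show that $V$ contains $1_W$ and $S$. In each step below we choose one $k$ that works for the finitely many words involved, and drop it from the notation. Concatenation of words then satisfies
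$$
[\mathbf a\mathbf b](\mathbf x,\mathbf y)=\prod_{i,j}(x_i-y_j)^k\;[\mathbf a](\mathbf x)\,[\mathbf b](\mathbf y).\tag{7}
$$

**Closure.** By (7) and Lemma 1, every pair in $V_{\mathbf a}\times V_{\mathbf b}$ is compatible, and
$$
\boxed{\;Y\big(\widehat{[\mathbf a]}(\mathbf s),z\big)\,\widehat{[\mathbf b]}(\mathbf t)=\frac{\widehat{[\mathbf a\mathbf b]}(z+\mathbf s,\mathbf t)}{\prod_{i,j}(z+s_i-t_j)^k}\;}\tag{8}
$$
Each coefficient on the right is a finite linear combination of jets of $[\mathbf a\mathbf b]$. So $Y$ is defined on $V\times V$ and takes values in $V((z))$. In particular, the iterated products in the theorem are well defined, and $U\subset V$.

**Equality $V=U$.** Take a one-letter word $\mathbf a=(a)$ in (8) and set $s_1=0$:
$$
\widehat{[a\mathbf b]}(z,\mathbf t)=\prod_j(z-t_j)^k\;Y(a,z)\,\widehat{[\mathbf b]}(\mathbf t).
$$
Thus $V_{\mathbf b}\subset U$ implies $V_{a\mathbf b}\subset U$. Since $V_\emptyset=\mathbb C1_W\subset U$, we get $V\subset U$.

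**The algebra axioms.** Definition (1) with $k=0$ gives $Y(1_W,z)v=v$ and $Y(v,z)1_W=v(x+z)$, which are the vacuum axioms. By (7), Lemma 2 applies to $[\mathbf a],[\mathbf b],[\mathbf c]$ for any three words. So (2) holds for their jets, and these span $V_{\mathbf a},V_{\mathbf b},V_{\mathbf c}$. Since (2) is trilinear and persists when $l$ increases, it holds for every triple in $V$.

**The module axioms.** Clearly $Y_W(1_W,z)=1_W$. Let $u,v\in V$ and $w\in W$. Choose $k$ so that $F(x,y)=(x-y)^ku(x)v(y)$ is regular. Then choose $l\ge0$ so that $G(x,y)=x^lF(x,y)w$ has no negative powers of $x$. It follows that $G(z_0+z_2,z_2)=G(z_2+z_0,z_2)$. By (1), this equality reads
$$
z_0^k(z_0+z_2)^l\,u(z_0+z_2)v(z_2)w=z_0^k(z_0+z_2)^l\,Y_W\big(Y(u,z_0)v,z_2\big)w.
$$
Cancelling $z_0^k$ completes the proof. ∎

## 4. Two by-products

Li's intermediate results were not needed above, but they also follow from the two lemmas.

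**Corollary 1.** *The space $U$ is compatible. Hence every maximal compatible subspace of $\mathcal E$ contains $1_W$ and is closed under the products* (cf. [Li03, 5.24]).

*Proof.* For words $\mathbf a_1,\dots,\mathbf a_m$ and large $k$, (7) gives
$$
[\mathbf a_1\cdots\mathbf a_m]=\Big(\prod_{i<j}q_{ij}\Big)[\mathbf a_1](\mathbf x_1)\cdots[\mathbf a_m](\mathbf x_m)
$$
with cross factors $q_{ij}$. Substitute $\mathbf x_i=y_i+\mathbf s_i$ and multiply by the polynomials $P_{ij}(y_i-y_j)$ from (3). As in Lemma 1, it follows that
$$
\prod_{i<j}(y_i-y_j)^{\deg q_{ij}+N}\,u^1(y_1)\cdots u^m(y_m)
$$
is regular whenever the $u^i$ are jets of the $[\mathbf a_i]$ of total order at most $N$. By multilinearity, $U$ is compatible. If $S$ is a maximal compatible subspace, then $S\subset U$ forces $S=U$. ∎

**Corollary 2** ([Li03, Theorem 5.22]). *Let $V\subset\mathcal E$ be a subspace in which all words of length $2$ or $3$ are compatible, and which contains $1_W$ and is closed under the products. Then $V$ is a weak axiomatic $G_1$-vertex algebra with $W$ as a faithful module. Moreover, if*
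$$
(x_1-x_2)^{k'}(x_2-x_3)^{k'}(x_1-x_3)^{k}\,u(x_1)v(x_2)w(x_3)
$$
*is regular, then (2) holds with $l=k$. So if $k$ can be chosen independently of $v$, then so can $l$; that is, $V$ is an axiomatic $G_1$-vertex algebra in the sense of [Li03].*

*Proof.* Enlarge $k'$ so that it also works for the pairs $(u,v)$ and $(v,w)$. Apply Lemma 2 to the one-variable series $u,v,w$, each of which is its own jet of order $0$. The vacuum and module axioms are checked as in §3, where only compatibility of pairs was used for them. The module is faithful because $Y_W$ is the inclusion map. ∎

## Appendix: the residue form of the product

Let $F(y,x)=(y-x)^ka(y)b(x)$ be regular. Definition 5.11 of [Li03] is
$$
a_nb=\operatorname{Res}_y\Big((y-x)^na(y)b(x)-(-x+y)^{n-k}F(y,x)\Big).
$$
In $\operatorname{Hom}(W,W((y))((x)))$ we have $a(y)b(x)=(y-x)^{-k}F(y,x)$. With $j=k-n-1$, the definition becomes
$$
a_nb=\operatorname{Res}_y\,K_j\,F(y,x),\qquad K_j=(y-x)^{-j-1}-(-x+y)^{-j-1}.
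$$
For $j<0$ we have $K_j=0$. For $j\ge0$ we have $K_j=\frac1{j!}\partial_x^j\sum_{m\in\mathbb Z}x^my^{-m-1}$, so $\operatorname{Res}_yK_j\,y^m=\binom mjx^{m-j}$. In both cases $a_nb$ is the coefficient of $z^j$ in $F(x+z,x)$. This is (1).
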